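\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\Top}{\operatorname{Top}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cf}[1]{\langle #1\rangle}
\begin{document}

\title{On the $H$-triangle with unequal Fu{\ss} parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thiel proved the identity, conjectured by Chapoton and Armstrong, between the $H$-triangle of the $k$-Catalan arrangement and the $F$-triangle of the generalised cluster complex. We replace the integer $k$ by a vector with one entry for each simple root, and prove the identity for a class of vectors that contains an $n$-dimensional cone for every crystallographic root system of rank $n$. The result is refined by parabolic type and by the set of simple roots involved. We also extend the Fu{\ss}--Narayana enumeration, the $H=M$ identity and combinatorial reciprocity to these vectors, and show that the identity is false for arbitrary vectors.
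\end{abstract}

\maketitle

\section{Introduction}
Let $\Phi$ be a crystallographic root system and $k$ a positive integer. The same Fu{\ss}--Catalan number counts the dominant regions of the $k$-Catalan arrangement \cite{Ath}, the facets of the generalised cluster complex \cite{FR} and the $k$-divisible noncrossing partitions \cite{Arm}. Each of these families has a generating polynomial in two variables, called its $H$-, $F$- and $M$-triangle respectively. Chapoton \cite{Cha} for $k=1$, and Armstrong \cite{Arm} in general, conjectured that $H$ and $F$ differ only by a change of variables. This $H=F$ conjecture was proved by Thiel \cite{Thi}, with a computer calculation in the exceptional types.

The enumeration behind it has since been sharpened. Regions and noncrossing partitions were counted by parabolic type by Rhoades \cite{Rho}, with the last noncrossing cases supplied in \cite{DJV1}. Douvropoulos and Josuat-Verg\`es did the same for the faces of the cluster complex \cite{DJV1}, and gave case-free proofs for noncrossing partitions and faces \cite{DJV2}. All of this concerns a single parameter $k$. In type $A$, models with more parameters are known. Ceballos and M\"uhle proved an $F=H$ identity for $\nu$-associahedra \cite{CM1}, Krattenthaler--M\"uhle \cite{KM} and M\"uhle--Tzanaki \cite{MT} studied parabolic Fu{\ss} triangles, and Ceballos and M\"uller recently enumerated $s$-noncrossing partitions \cite{CM2}. We know of no version of $H=F$ with unequal parameters for the other root systems.

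In this paper every simple root receives its own Fu{\ss} parameter, and every positive root receives the smallest parameter in its support. This selects a subarrangement of the Catalan arrangement and a subcomplex of the generalised cluster complex. The subarrangement is in general not invariant under the Weyl group, and the usual count by lattice points in a dilated alcove no longer applies. We show that $H=F$ survives, refined by parabolic type, under a condition that can be read off from the Dynkin diagram. The case of equal parameters is the base of our induction and is not reproved. The induction step does not use the classification.

\section{Definitions and the Main Result}
Let $\Phi$ be a crystallographic root system of rank $n$, with simple system $S$, positive roots $\Phi^+$ and Weyl group $W$. We regard $S$ as the set of nodes of the Dynkin diagram. For $K\subseteq S$, let $\Phi_K$ and $W_K$ be the corresponding subsystem and subgroup.

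A \textit{Fu{\ss} vector} is a family $\bk=(k_\alpha)_{\alpha\in S}$ of positive integers. Its restrictions to subsets of $S$ are also written $\bk$. Put
$$\bar k=\max_{\alpha\in S}k_\alpha,\qquad S_i=\{\alpha\in S\mid k_\alpha\geq i\},\qquad \bk(\beta)=\min_{\alpha\in\operatorname{supp}\beta}k_\alpha\quad(\beta\in\Phi^+).$$

Let $H_{\beta,i}=\{x\mid\langle x,\beta\rangle=i\}$. The hyperplanes $H_{\beta,i}$ with $\beta\in\Phi^+$ and $1\leq i\leq\bk(\beta)$ cut the open dominant chamber into \textit{regions}, the set of which is $NN^{\bk}(\Phi)$. Such a hyperplane is a \textit{floor} of a region $R$ if it supports a facet of $R$ and separates $R$ from the origin. Define
$$\Top(R)=\{\beta\in\Phi^+\mid H_{\beta,\bk(\beta)}\text{ is a floor of }R\}$$
and the \textit{$H$-triangle}
$$H^{\bk}_\Phi(x,y)=\sum_{R\in NN^{\bk}(\Phi)}x^{|\Top(R)|}y^{|\Top(R)\cap S|}.$$
If $\bk$ is constant and equal to $k$, the regions correspond to the $k$-generalised nonnesting partitions and $\Top(R)$ to the rank $k$ indecomposable elements \cite{Ath}, so this is the $H$-triangle of \cite{Thi}.

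The set $\Top(R)$ is an antichain of the root poset. Indeed, if $\beta<\gamma$ both belonged to it, a generic point $x$ of the facet in $H_{\gamma,\bk(\gamma)}$ would satisfy $\langle x,\gamma\rangle>\langle x,\beta\rangle\geq\bk(\beta)\geq\bk(\gamma)$. By a theorem of Sommers \cite{Som}, every antichain, and hence $\Top(R)$, is $W$-conjugate to a subset of $S$.

Write $S=S^+\sqcup S^-$ with each part consisting of pairwise orthogonal roots. Let $c$ be the product of the simple reflections, with those of $S^+$ first, and let $c_K$ be its subword on $K\subseteq S$. Let $\ell$ be the absolute length and $\leq$ the absolute order on $W$. Define $NC_{\bk}(\Phi)$ as the set of sequences $\delta=(\delta_0,\ldots,\delta_{\bar k})$ with
$$c=\delta_0\delta_1\cdots\delta_{\bar k},\qquad\sum_i\ell(\delta_i)=n,\qquad\delta_i\in W_{S_i}\text{ for }i\geq1.$$
Order it by $\delta\leq\epsilon$ if $\delta_i\leq\epsilon_i$ for all $i\geq1$. It is an order ideal in the poset of $\bar k$-divisible noncrossing partitions. With $\mu$ its M\"obius function, the \textit{$M$-triangle} is
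$$M^{\bk}_\Phi(x,y)=\sum_{\delta\leq\epsilon}\mu(\delta,\epsilon)x^{\ell(\epsilon_0)}y^{\ell(\delta_0)}.$$

The generalised cluster complex $\Delta^{(\bar k)}(\Phi)$ has as vertices the negative simple roots and the coloured positive roots $\beta^{(i)}$, $1\leq i\leq\bar k$. Let $\Delta^{\bk}(\Phi)$ be the induced subcomplex on the negative simple roots and the $\beta^{(i)}$ with $i\leq\bk(\beta)$. Writing $A^+$ and $A^-$ for the positive and negative vertices of a face $A$, the \textit{$F$-triangle} is
$$F^{\bk}_\Phi(x,y)=\sum_{A\in\Delta^{\bk}(\Phi)}x^{|A^+|}y^{|A^-|}.$$

We use Tzanaki's description of the faces. For $\sigma\subseteq\Phi^+$, let $w_\sigma$ be the product of the reflections of $\sigma$, taken in decreasing order for Steinberg's total order on $\Phi^+$. For a set of vertices $A$, let $A_i$ be its roots of colour $i$, let $u_\pm$ be the product of the simple reflections of the $\alpha\in S^\pm$ with $-\alpha\in A$, and put $w_A=u_+w_{A_{\bar k}}\cdots w_{A_1}u_-$. Then $A$ is a face if and only if $w_A\leq c$ and $\ell(w_A)=|A|$ \cite[Theorem 1.1]{Tza}.

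The \textit{type} $[B]$ of a set of roots $B$ is the $W$-orbit of its span. The type $[w]$ of $w\in W$ is the orbit of the image of $w-1$, which is spanned by roots and has dimension $\ell(w)$. Following \cite{DJV1}, the type of a face is $[A]=[w_A^{-1}c]$. It has dimension $n-|A|$. Sums of types are taken in the free abelian group $\mathcal T$ on the types. Types of objects attached to $\Phi_K$ are also taken as $W$-orbits.

A \textit{leg} is a path $\alpha_1,\ldots,\alpha_r$ of type $A_r$ in the Dynkin diagram such that none of $\alpha_1,\ldots,\alpha_{r-1}$ has a neighbour outside the path. There is no condition on the edges leaving $\alpha_r$, so every single node is a leg. We call $\bk$ \textit{admissible} if, for every $i$, each connected component of $S_i$ is either a leg or a connected component of $S$.

Constant vectors are admissible. For a larger family, let $\Phi$ be irreducible and let $\alpha_0$ be any node in type $A$, the branch node in types $D$ and $E$, and an end of the multiple edge in the other types. Then every $\bk$ that weakly increases along all paths leading away from $\alpha_0$ is admissible. These vectors have $n$ independent parameters.

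Our first result extends the Fu{\ss}--Narayana enumeration \cite[Theorem 1]{Thi} and its refinement by type.

\begin{theorem}\label{Nar}
If $\bk$ is admissible, then
$$\sum_{R\in NN^{\bk}(\Phi)}[\Top(R)]=\sum_{\delta\in NC_{\bk}(\Phi)}[\delta_0].$$
In particular, there are as many regions with $|\Top(R)|=i$ as sequences with $\ell(\delta_0)=i$.
\end{theorem}

Our main result is the following. For constant $\bk$, equation \eqref{HF} is \cite[Theorem 2]{Thi}.

\begin{theorem}\label{main}
If $\Phi$ is a crystallographic root system of rank $n$ and $\bk$ is admissible, then
\begin{equation}\label{HF}
H^{\bk}_\Phi(x,y)=(x-1)^nF^{\bk}_\Phi\left(\frac1{x-1},\frac{1+(y-1)x}{x-1}\right).
\end{equation}
More precisely, with one variable $y_\alpha$ for each $\alpha\in S$,
\begin{equation}\label{HFtype}
\sum_{R\in NN^{\bk}(\Phi)}\ \sum_{B\subseteq\Top(R)}[B]\prod_{\alpha\in(S\cap\Top(R))\setminus B}y_\alpha=\sum_{A\in\Delta^{\bk}(\Phi)}[A]\prod_{-\alpha\in A^-}y_\alpha.
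\end{equation}
\end{theorem}

We first find how the regions change when one parameter is lowered. We then obtain the same recursion for noncrossing partitions, which gives \textbf{Theorem \ref{Nar}}, and for faces, which gives \textbf{Theorem \ref{main}}. The last section contains the corollaries, and two inadmissible vectors for which \eqref{HF} fails.

\section{The Recursion}
A \textit{peak} of $\bk$ is a leg $C=(\alpha_1,\ldots,\alpha_r)$ on which $\bk$ has a constant value $k\geq2$, and all of whose outside neighbours have smaller values. Given a peak, let $\bk'$ be obtained from $\bk$ by lowering $k_{\alpha_r}$ to $k-1$. For $K\subseteq S$, let $m(K)$ be the largest $j$ with $\alpha_j\notin K$, or $0$ if there is none. Define an operator on functions $\varphi$ of a subset of $S$ by
$$(\partial\varphi)(K)=\sum_{m(K)<j\leq r}\varphi(K\setminus\{\alpha_j\}).$$
Finally, put $Z_{\bk}(K)=\sum_{R\in NN^{\bk}(\Phi_K)}[\Top(R)]$.

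\begin{theorem}\label{rec}
For any Fu{\ss} vector $\bk$ and any peak of it, $Z_{\bk}=(1+\partial)Z_{\bk'}$.
\end{theorem}

The proof builds a region by adding the nodes of the leg one at a time. Inserting a coordinate among integer translates of the previous ones is a familiar device in type $A$; see \cite{AL,Ber}. Here we have to follow the floors, and allow an arbitrary root system at the end of the leg.

For the next two lemmas, fix a leg $\alpha_1,\ldots,\alpha_r$, integers $k\geq1$ and $l\geq0$, and a Fu{\ss} vector with
\begin{equation}\label{setup}
k_{\alpha_1}=\cdots=k_{\alpha_{r-1}}=k,\quad l\leq k_{\alpha_r}\leq k,\quad k_\alpha\leq l\text{ for all outside neighbours }\alpha.
\end{equation}
For $1\leq a<b\leq r+1$, put $\eps_{ab}=\alpha_a+\cdots+\alpha_{b-1}$. Then $\bk(\eps_{ab})=\lambda_b$, where $\lambda_b=k$ for $b\leq r$ and $\lambda_{r+1}=k_{\alpha_r}$. Put $p_a=\langle x,\eps_{a,r+1}\rangle$ and $p_{r+1}=0$, so that $\langle x,\eps_{ab}\rangle=p_a-p_b$. The \textit{marks} of $b$ are the numbers $p_b+1,\ldots,p_b+\lambda_b$.

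Let $\Phi^{[i]}$ be the subsystem on $S\setminus\{\alpha_1,\ldots,\alpha_i\}$. We describe points by their values on the simple roots, so that a point for $\Phi^{[i-1]}$ is a pair $(x,p_i)$ with $x$ a point for $\Phi^{[i]}$.

Let $1\leq i\leq r$, let $R$ be a region of $\Phi^{[i]}$ and let $x\in R$. The marks of the indices $b>i$ divide the half-line above $t=\max(p_{i+1},l)$ into open intervals, which we call \textit{slots}. Label a slot $b$ if its lower endpoint is the last mark $p_b+\lambda_b$ of $b$, and label it $\circ$ otherwise. Let $\tau(R)$ be the word of labels, read upwards.

This word does not depend on $x$. For $i<a<b$, $u\geq0$ and $1\leq v\leq\lambda_b$, the equation $p_a+u=p_b+v$ defines $H_{\eps_{ab},v-u}$, which either belongs to the arrangement or misses the dominant chamber. So the marks are distinct, and their order among themselves and relative to $p_{i+1}$ is constant on $R$. If $l\geq1$, then $l$ is itself a mark of $r+1$.

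Below, $B\cup\eps_{ib}$ means $B\cup\{\eps_{ib}\}$ if $b$ is an index, and $B$ if $b=\circ$.

\begin{lemma}\label{lift}
The regions of $\Phi^{[i-1]}$ on which $p_i>l$ are the sets
$$\tilde R=\{(x,p_i)\mid x\in R,\ p_i\text{ lies in the $s$-th slot}\},$$
where $R$ is a region of $\Phi^{[i]}$, $\tau(R)=\tau_1\cdots\tau_m$ and $1\leq s\leq m$. We have $\Top(\tilde R)=\Top(R)\cup\eps_{i\tau_s}$. If $i\geq2$, then $\tau(\tilde R)$ is a rearrangement of $\tau_{s+1}\cdots\tau_m\circ^k i$.
\end{lemma}
\begin{proof}
Let $\beta$ be a positive root of $\Phi^{[i-1]}$ with $\alpha_i$ in its support. Supports are connected. So either $\beta=\eps_{ib}$ for some $b$, or the support contains $\alpha_i,\ldots,\alpha_r$ and an outside neighbour. In the second case $\beta$ takes a value greater than $p_i\geq l\geq\bk(\beta)$ at every point of the open chamber with $p_i\geq l$, so it contributes neither a cut nor a floor. The hyperplanes of the roots $\eps_{ib}$ state that $p_i$ equals a mark. This gives the description of the regions. It also shows that $\eps_{ib}\in\Top(\tilde R)$ if and only if $\tau_s=b$.

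Now let $\beta\in\Phi^{[i]}$ be positive and $H=H_{\beta,\bk(\beta)}$. If $H$ is a floor of $\tilde R$, projecting shows that it is a floor of $R$. Conversely, let $H$ be a floor of $R$, and let $x$ be a generic point of that facet. Then $H$ is a floor of $\tilde R$ provided that the two endpoints of the $s$-th slot are still distinct at $x$. If they coincide, then $H$ is the hyperplane on which they do, and there are two cases.
\begin{itemize}
\item Both endpoints are marks. Then $H=H_{\eps_{ab},v-u}$ with $u\geq1$, so $v-u<\lambda_b=\bk(\eps_{ab})$. This contradicts the form of $H$.
\item The lower endpoint is $p_{i+1}$ and the upper one is $p_b+v$. Then $p_{i+1}-p_b<v$ on $R$, so $H$ does not separate $R$ from the origin. This is again a contradiction.
\end{itemize}

Finally, the slots of $\tilde R$ begin at $p_i$ itself, at the old marks above $p_i$, and at the $k$ marks of $i$. Their labels are $\circ$, then $\tau_{s+1},\ldots,\tau_m$, then $\circ^{k-1}i$, in some order.
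\end{proof}

For $0\leq i\leq r$, a word $\tau=\tau_1\cdots\tau_m$ in the letters $\circ,i+1,\ldots,r+1$ and a set of roots $B$, define $P_i(\tau;B)\in\mathcal T$ by $P_0(\tau;B)=[B]$ and
\begin{equation}\label{P}
P_i(\tau;B)=\sum_{s=1}^mP_{i-1}(\tau_{s+1}\cdots\tau_m\circ^ki;\ B\cup\eps_{i\tau_s}).
\end{equation}

\begin{lemma}\label{comm}
If $B\subseteq\Phi^{[i]}$, then $P_i(\tau;B)$ is unchanged when $\tau$ is rearranged.
\end{lemma}
\begin{proof}
We use induction on $i$, the case $i=0$ being clear. Exchange two adjacent letters $a,b$ of $\tau$, and let $\rho$ be the part of $\tau$ that follows them. By induction, only the two terms of \eqref{P} belonging to these letters can change. With $\pi=\rho\circ^ki$, their sum is
$$P_{i-1}(b\pi;B\cup\eps_{ia})+P_{i-1}(\pi;B\cup\eps_{ib}).$$
For $i=1$ this is symmetric in $a$ and $b$. For $i\geq2$, \eqref{P} rewrites it as
$$P_{i-1}(\pi;B\cup\eps_{ia})+P_{i-1}(\pi;B\cup\eps_{ib})+P_{i-2}\big(\pi\circ^k(i-1);\ B\cup\eps_{ia}\cup\eps_{i-1,b}\big),$$
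and it remains to show that the last term is symmetric.

Let $w$ be the simple reflection of $\alpha_{i-1}$. It acts on the roots of the leg by exchanging the indices $i-1$ and $i$, and we let it act on letters in the same way. Types are $W$-invariant, so \eqref{P} gives $P_q(w\tau';wB')=P_q(\tau';B')$ for all $q\leq i-2$ and all arguments $\tau',B'$. Now $w$ fixes $B$, because $\alpha_{i-1}$ is orthogonal to $\Phi^{[i]}$. It sends $\eps_{ia}$ to $\eps_{i-1,a}$ and $\eps_{i-1,b}$ to $\eps_{ib}$. It merely rearranges the word $\pi\circ^k(i-1)$, which by induction has no effect. So the last term is symmetric.
\end{proof}

By \textbf{Lemmas \ref{lift}} and \textbf{\ref{comm}} and induction on $i$, every region $R$ of $\Phi^{[i]}$ with $i\geq1$ satisfies
\begin{equation}\label{over}
\sum_{\tilde R}[\Top(\tilde R)]=P_i(\tau(R);\Top(R)),
\end{equation}
where $\tilde R$ runs over the regions of $\Phi$ that project to $R$ and have $p_i>l$.

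We may also apply \textbf{Lemma \ref{lift}} to the root system of type $A_{j-1}$ on $\alpha_1,\ldots,\alpha_{j-1}$, with the constant vector $k$ and $l=0$. There the construction starts from the single region of rank zero, whose word is $\circ^kj$. The same induction gives, for $1\leq j\leq r$ and $B\subseteq\Phi^{[j]}$,
\begin{equation}\label{typeA}
P_{j-1}(\circ^kj;B)=\sum_{Q}[B\cup\Top(Q)],
\end{equation}
where $Q$ runs over the regions of this system of type $A_{j-1}$.

\begin{proof}[Proof of Theorem \ref{rec}]
If $\alpha_r\notin K$, both sides have the same value at $K$. Otherwise the $\alpha_j$ with $j>m(K)$ form a peak in $K$. So it suffices to treat $K=S$.

Put $l=k-1\geq1$. Both $\bk$ and $\bk'$ satisfy \eqref{setup}, and the $P_i$ are the same for both. Among the positive roots, $\bk$ and $\bk'$ differ only on the $\eps_{a,r+1}$. We write $\tau'$ and $\Top'$ for the notions belonging to $\bk'$.

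For $0\leq q\leq r$, let $\mathcal B_q$ be the set of regions of $\Phi^{[q]}$ on which $p_{q+1}<l$. On these, every $\eps_{a,r+1}$ with $a>q$ has value less than $l$. So $\mathcal B_q$ is the same for $\bk$ and $\bk'$, and $\Top=\Top'$ on it. If $q\geq1$ and $R\in\mathcal B_q$, then $\tau(R)$ is a rearrangement of $\tau'(R)\circ$. Indeed, the marks of $r+1$ that are at least $l$ are $l$ and $k$ for $\bk$, but only $l$ for $\bk'$.

Sort the regions of $\Phi$ by the number $q$ of indices $a$ with $p_a>l$. Then \eqref{over} gives
$$Z_{\bk}(S)-Z_{\bk'}(S)=\sum_{q=1}^r\sum_{R\in\mathcal B_q}d_q(R),$$
where for $i\geq1$ and any $R\in NN^{\bk'}(\Phi^{[i]})$ we set
$$d_i(R)=P_i(\tau'(R)\circ;\Top'(R))-P_i(\tau'(R);\Top'(R)).$$
Put $d_0=0$. Expand both terms by \eqref{P} and separate the contribution of the final $\circ$. By \textbf{Lemmas \ref{lift}} and \textbf{\ref{comm}},
$$d_i(R)=P_{i-1}(\circ^ki;\Top'(R))+\sum_{\tilde R}d_{i-1}(\tilde R),$$
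where $\tilde R$ runs over the regions in $NN^{\bk'}(\Phi^{[i-1]})$ that project to $R$ and have $p_i>l$. When this relation is iterated, starting from the sets $\mathcal B_q$, each region in $NN^{\bk'}(\Phi^{[j]})$ is reached exactly once. Hence
$$Z_{\bk}(S)-Z_{\bk'}(S)=\sum_{j=1}^r\ \sum_{R\in NN^{\bk'}(\Phi^{[j]})}P_{j-1}(\circ^kj;\Top'(R)).$$
The system on $S\setminus\{\alpha_j\}$ is the orthogonal union of $\Phi^{[j]}$ and the system on $\alpha_1,\ldots,\alpha_{j-1}$, where $\bk'$ is constant and equal to $k$. So by \eqref{typeA} the inner sum is $Z_{\bk'}(S\setminus\{\alpha_j\})$.
\end{proof}

\section{Proof of Theorem \ref{Nar}}
Call $\bk$ \textit{locally constant} if it is constant on each connected component of $S$. The next lemma provides the induction.

\begin{lemma}\label{lower}
If $\bk$ is admissible and not locally constant, then it has a peak for which $\bk'$ is admissible.
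\end{lemma}
\begin{proof}
Take a component of $S$ on which $\bk$ is not constant. Let $k$ be the maximum of $\bk$ on it, and let $C$ be a component of $S_k$ inside it. Then $C$ is a leg, and hence a peak. Passing to $\bk'$ changes only the set $S_k$, in which $C$ is replaced by $C\setminus\{\alpha_r\}$. This is a leg or is empty.
\end{proof}

The base of the induction is known. For a flat $X$ of the reflection arrangement, let $W_X$ be its pointwise stabiliser, $N(W_X)$ the normaliser of $W_X$, and $p_X$ the characteristic polynomial of the arrangement restricted to $X$. Put $\kappa_X(t)=p_X(t)/[N(W_X):W_X]$.

\begin{theorem}[{\cite[Section 9]{Rho}, \cite[Section 3 and Corollary 7.3]{DJV1}}]\label{known}
Let $\Phi$ be irreducible with Coxeter number $h$, and let $\bk$ be constant and equal to $k$. The number of regions $R$ with $\Top(R)$ of the type of $X^\perp$ is $\kappa_X(kh+1)$, and so is the number of $\delta\in NC_{\bk}(\Phi)$ with $\delta_0$ of this type. The number of faces of $\Delta^{\bk}(\Phi)$ of this type is $(-1)^{\dim X}\kappa_X(-kh-1)$.
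\end{theorem}

We calculate in the graded algebra $G$ with basis $W$, in which the product of $u$ and $v$ is $uv$ if $\ell(uv)=\ell(u)+\ell(v)$ and $0$ otherwise. Coefficients may be polynomials. For a scalar $t$, let $\theta_t$ be the algebra endomorphism $w\mapsto t^{\ell(w)}w$. Write $f(w)$ for the coefficient of $w$ in $f$, and let $\cf f$ be the function $K\mapsto f(c_K)$. Define
$$\zeta_J=\sum_{w\in W_J}w,\qquad g_{\bk}=\prod_{i\geq1}\zeta_{S_i},\qquad E=\sum_{w\in W}[w]\,w\in\mathcal T\otimes G.$$

In $G$ we have $u\cdot v=(uvu^{-1})\cdot u$. So an element that is invariant under conjugation by $W_J$ commutes with every element of $W_J$. Hence $E$ commutes with all of $G$, and the elements $\theta_t(\zeta_J)$ commute with each other as $J$ runs through a chain of subsets of $S$. They are invertible, because their constant term is $1$. Since every element below $c_K$ lies in $W_K$, we have
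\begin{equation}\label{NC}
\cf{g_{\bk}E}(K)=\sum_{\delta\in NC_{\bk}(\Phi_K)}[\delta_0].
\end{equation}

Let $C=(\alpha_1,\ldots,\alpha_r)$ be a peak of $\bk$ with value $k$. Identify $W_C$ with the symmetric group on $1,\ldots,r+1$, so that $\alpha_j$ corresponds to $(j,j+1)$. Let
$$L=\sum_{a=1}^r(a,r+1).$$
This is a Jucys--Murphy element \cite{Juc}. For a different use of such elements in counting Coxeter factorisations, see \cite{CD}. A permutation that moves $r+1$ is uniquely of the form $u\,(a,r+1)$ with $u$ fixing $r+1$, and the lengths add. So $\zeta_C=\zeta_{C\setminus\{\alpha_r\}}(1+L)$. As $C$ is a component of $S_k$, it follows that
\begin{equation}\label{g}
\zeta_{S_k}=\zeta_{S_k\setminus\{\alpha_r\}}(1+L)\qquad\text{and}\qquad g_{\bk}=g_{\bk'}(1+L).
\end{equation}

\begin{lemma}\label{JM}
Let $f$ be a product of elements $\theta_t(\zeta_J)^{\pm1}$, where each $J$ is one of the sets $S_i$ or $S_k\setminus\{\alpha_r\}$, possibly multiplied by $E$. Then $\cf{Lf}=\partial\cf f$.
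\end{lemma}
\begin{proof}
The sets $J$ form a chain, so by \eqref{g} $L$ commutes with $f$. Each $J$ either contains $C\setminus\{\alpha_r\}$ or is orthogonal to it. So $f$ is invariant under conjugation by the permutations of $1,\ldots,r$.

Fix $K$ and let $m=m(K)$. The transpositions of $L$ that lie in $W_K$ are those with $a>m$. If $m=r$, both sides vanish at $K$. Otherwise let $C'=\{\alpha_{m+1},\ldots,\alpha_r\}$ and $c'=c_{K\setminus C'}$. Only $\alpha_r$ can be adjacent to $K\setminus C'$. So $c'$ commutes with the permutations of $m+1,\ldots,r$. Moreover $c_K=c_{C'}c'$ if $\alpha_r\in S^+$, and $c_K=c'c_{C'}$ if $\alpha_r\in S^-$.

In the first case, since every reflection of $W_K$ lies below $c_K$,
$$\cf{Lf}(K)=\sum_{a=m+1}^rf\big((a,r+1)\,c_{C'}\,c'\big).$$
Here $c_{C'}$ is a single cycle on $m+1,\ldots,r+1$. So $(a,r+1)c_{C'}$ has two cycles on this set, and as $a$ varies, the length of the one avoiding $r+1$ takes each of the values $1,\ldots,r-m$ once. If this length is $j-m$, then $(a,r+1)c_{C'}$ is conjugate to $c_{C'\setminus\{\alpha_j\}}$ by a permutation of $m+1,\ldots,r$. The corresponding term is therefore
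$$f(c_{C'\setminus\{\alpha_j\}}c')=f(c_{K\setminus\{\alpha_j\}}),$$
as required. In the second case the same argument applies to $fL$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Nar}]
We show that $Z_{\bk}=\cf{g_{\bk}E}$ by induction on $\sum_\alpha k_\alpha$. By \eqref{NC}, the value at $S$ is the theorem.

If $\bk$ is locally constant, so is its restriction to any $K$. Regions and sequences for $\Phi_K$ then decompose over the components of $K$, and \textbf{Theorem \ref{known}} gives the claim. Otherwise choose a peak as in \textbf{Lemma \ref{lower}}. By \textbf{Theorem \ref{rec}}, the induction hypothesis, \textbf{Lemma \ref{JM}} and \eqref{g},
$$Z_{\bk}=(1+\partial)Z_{\bk'}=(1+\partial)\cf{g_{\bk'}E}=\cf{(1+L)g_{\bk'}E}=\cf{g_{\bk}E}.\qedhere$$
\end{proof}

\section{Proof of the Main Result}
We need three more lemmas. The first is the geometric form of Thiel's bijection \cite[Theorem 4]{Thi}, and as in that paper it takes care of the simple roots.

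\begin{lemma}\label{simple}
For any $\bk$ and $K\subseteq S$, there is a bijection $R\mapsto R'$ from the regions of $\Phi$ with $S\setminus K\subseteq\Top(R)$ to $NN^{\bk}(\Phi_K)$, such that $\Top(R)=(S\setminus K)\sqcup\Top(R')$.
\end{lemma}
\begin{proof}
It suffices to treat $S\setminus K=\{\alpha\}$. At a point of the open chamber with $\langle x,\alpha\rangle\geq k_\alpha$, every positive root $\beta\neq\alpha$ with $\alpha$ in its support satisfies $\langle x,\beta\rangle>k_\alpha\geq\bk(\beta)$. So the regions beyond $H_{\alpha,k_\alpha}$ are the products $(k_\alpha,\infty)\times R'$, and their floors are as stated.
\end{proof}

\begin{lemma}\label{faces}
For any $\bk$, put $\varphi_{\bk}=\cf{\theta_{-1}(g_{\bk})^{-1}E}$. Then $\varphi_{\bk}(K)$ is the sum of $[A]$ over the faces $A$ of $\Delta^{\bk}(\Phi)$ with $A^-=-(S\setminus K)$.
\end{lemma}
\begin{proof}
Let $A$ be a set of vertices with this negative part, and write $w_A=u_+vu_-$. Since $c=u_+c_Ku_-$, the element $w_A^{-1}c$ is conjugate to $v^{-1}c_K$. So $A$ is a face if and only if $v\leq c_K$ and $\ell(v)=|A^+|$, and then $[A]=[v^{-1}c_K]$.

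For $u\leq c$, the number of $\sigma\subseteq\Phi^+$ with $w_\sigma=u$ and $|\sigma|=\ell(u)$ is $(-1)^{\ell(u)}\mu(1,u)$, where $\mu$ is the M\"obius function of the absolute order. These sets are the falling chains of the EL-labelling of \cite{ABW}; see \cite[Section 4]{Tza}. Such a $\sigma$ lies in $\Phi_{S_i}$, and so may carry the colour $i$, if and only if $u\in W_{S_i}$.

The coefficient of $u$ in $\zeta_{S_i}^{-1}$ is $\mu(1,u)$ if $u\in W_{S_i}$ and $0$ otherwise. So the required sum is the coefficient of $c_K$ in $\theta_{-1}(\zeta_{S_{\bar k}})^{-1}\cdots\theta_{-1}(\zeta_{S_1})^{-1}E$.
\end{proof}

For a scalar $d$, define the operator $(T_d\varphi)(K)=\sum_{J\subseteq K}d^{|K\setminus J|}\varphi(J)$.

\begin{lemma}\label{op}
For any peak, $(1+d\,\partial)\,T_d\,\partial=\partial\,T_d$.
\end{lemma}
\begin{proof}
We compare the coefficients of $\varphi(J)$ in the values at $K\supseteq J$. Let $e=|K\setminus J|$, and let $\nu$ be the number of $j>m(K)$ with $\alpha_j\notin J$. The right-hand side gives $\nu d^{e-1}$.

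The term $\varphi(J)$ occurs in $(\partial\varphi)(J')$ only if $m(J)\geq1$ and $J'=J\cup\{\alpha_{m(J)}\}$. Such a $J'$ exists and lies in $K$ if and only if $\nu>0$. If $\nu=0$, the left-hand side therefore gives $0$. If $\nu>0$, then $T_d\partial$ contributes $d^{e-1}$ and $d\,\partial T_d\partial$ contributes $(\nu-1)d^{e-1}$.
\end{proof}

Every type has the form $[J]$ with $J\subseteq S$. Define a linear map $D$ on $\mathcal T$ by $D[J]=\sum_{I\subseteq J}[I]$. This is well defined, because any two simple systems of a subsystem are conjugate. Since $\Top(R)$ is conjugate to a subset of $S$, we have $D[\Top(R)]=\sum_{B\subseteq\Top(R)}[B]$.

\begin{proof}[Proof of Theorem \ref{main}]
Substitute $y_\alpha=1+z_\alpha$ in \eqref{HFtype} and take the coefficient of $\prod_{\alpha\in S\setminus K}z_\alpha$. On the left it is $DZ_{\bk}(K)$, by \textbf{Lemma \ref{simple}}. On the right it is $(T_1\varphi_{\bk})(K)$, by \textbf{Lemma \ref{faces}}. So we must show that
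\begin{equation}\label{goal}
DZ_{\bk}=T_1\varphi_{\bk}.
\end{equation}
We again use induction on $\sum_\alpha k_\alpha$.

Suppose that $\bk$ is locally constant. By \textbf{Lemma \ref{faces}} for $\Phi_K$, the value $(T_1\varphi_{\bk})(K)$ is the sum of the types of all faces of $\Delta^{\bk}(\Phi_K)$. Both sides decompose over the components of $K$, so we may assume that $K=S$ and that $\Phi$ is irreducible. By \textbf{Theorem \ref{known}}, \eqref{goal} is then the case $t=kh+1$ of
\begin{equation}\label{sol}
D\sum_X\kappa_X(t)[X^\perp]=\sum_X(-1)^{\dim X}\kappa_X(-t)[X^\perp],
\end{equation}
where $X$ runs over representatives of the orbits of flats.

To check \eqref{sol}, let $\chi_J=\operatorname{Ind}_{W_J}^W1$. These characters are linearly independent for distinct types $[J]$, and we write $\chi_X$ for the one of type $[X^\perp]$. We use two classical identities, recalled in \cite[Section 3.1]{DJV1}:
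$$\sum_X\kappa_X(t)\chi_X(w)=t^{\dim\ker(w-1)},\qquad\operatorname{sgn}\cdot\chi_J=\sum_{I\subseteq J}(-1)^{|I|}\chi_I.$$
Replacing $t$ by $-t$ multiplies the first by $(-1)^n\operatorname{sgn}$. Expanding this product with the second and comparing coefficients gives \eqref{sol}.

Now suppose that $\bk$ is not locally constant, and choose a peak as in \textbf{Lemma \ref{lower}}. By \eqref{g} we have $\theta_{-1}(g_{\bk'})^{-1}=(1-L)\,\theta_{-1}(g_{\bk})^{-1}$. So $\varphi_{\bk'}=(1-\partial)\varphi_{\bk}$ by \textbf{Lemma \ref{JM}}. \textbf{Lemma \ref{op}} with $d=1$ says that $(1+\partial)T_1(1-\partial)=T_1$. With \textbf{Theorem \ref{rec}} and the induction hypothesis, this gives
$$DZ_{\bk}=(1+\partial)DZ_{\bk'}=(1+\partial)T_1(1-\partial)\varphi_{\bk}=T_1\varphi_{\bk}.$$
This proves \eqref{goal}, and hence \eqref{HFtype}.

Finally, send each type of dimension $i$ to $(x-1)^i$ and each $y_\alpha$ to $1+(y-1)x$. On the left of \eqref{HFtype}, a root of $\Top(R)$ contributes a factor $x$ if it is not simple and $xy$ if it is simple. We obtain
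\begin{equation}\label{expand}
H^{\bk}_\Phi(x,y)=\sum_{A\in\Delta^{\bk}(\Phi)}(x-1)^{n-|A|}\big(1+(y-1)x\big)^{|A^-|},
\end{equation}
which is \eqref{HF}.
\end{proof}

\section{Corollaries of the Main Result}
We begin with the plain counts.

\begin{corollary}\label{count}
If $\bk$ is admissible, then $NN^{\bk}(\Phi)$, $NC_{\bk}(\Phi)$ and the set of faces of $\Delta^{\bk}(\Phi)$ with $n$ vertices have the same size. The bounded regions are equinumerous with those of these faces that contain no negative simple root.
\end{corollary}
\begin{proof}
Use \textbf{Theorem \ref{Nar}} and the coefficient of $[\varnothing]$ in \eqref{HFtype}. A region is bounded if and only if $\Top(R)\cap S=\varnothing$.
\end{proof}

\textbf{Theorem \ref{rec}} computes these numbers. For instance, $D_4$ has $50$ regions when all parameters equal $1$. Raising one leaf to $2$ gives $50+14=64$ regions. Raising the branch node to $2$ as well gives $64+14+12=90$.

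Next we extend the $H=M$ identity.

\begin{corollary}\label{HM}
If $\bk$ is admissible, then
$$M^{\bk}_\Phi(x,y)=(1-y)^nH^{\bk}_\Phi\left(\frac{y(x-1)}{1-y},\frac{x}{x-1}\right).$$
\end{corollary}
\begin{proof}
Let $a_{\bk}(K)$ and $b_{\bk}(K)$ be the left-hand and right-hand sides for $\Phi_K$. They agree for locally constant $\bk$, by \cite[Corollary 2]{Thi} and multiplicativity. For any peak, we show that both satisfy
$$(1+y\partial)\psi_{\bk}=(1+\partial)\psi_{\bk'}.$$
Since $\partial$ is nilpotent, \textbf{Lemma \ref{lower}} then finishes the proof.

Intervals of $NC_{\bk}(\Phi_K)$ are products of intervals of the absolute order. So $a_{\bk}=\cf{\theta_{xy}(\zeta_S)\,g_{\bk}\,\theta_y(g_{\bk})^{-1}}$, and the relation for $a$ follows from \eqref{g} and \textbf{Lemma \ref{JM}}.

By \textbf{Lemma \ref{simple}}, $b_{\bk}=T_y\nu_{\bk}$, where
$$\nu_{\bk}(K)=\sum_{R\in NN^{\bk}(\Phi_K)}\big(y(x-1)\big)^{|\Top(R)|}(1-y)^{|K|-|\Top(R)|}.$$
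\textbf{Theorem \ref{rec}} gives $\nu_{\bk}=(1+(1-y)\partial)\nu_{\bk'}$. \textbf{Lemma \ref{op}} gives $(1+y\partial)T_y(1+(1-y)\partial)=(1+\partial)T_y$. Together these yield the relation for $b$.
\end{proof}

The reciprocity found by Krattenthaler \cite{Kra} for the $M$-triangle, and transferred to the $H$-triangle in \cite[Corollary 3]{Thi}, also has a version in several parameters. Fix a chain $S=J_0\supset J_1\supset\cdots\supset J_p$ in which every component of every $J_a$ is a leg or a component of $S$. For integers $m_0\geq1$ and $m_1,\ldots,m_p\geq0$, the vector given by $k_\alpha=\sum_{a:\,\alpha\in J_a}m_a$ is admissible, and every admissible vector arises in this way.

\begin{corollary}\label{recip}
For these vectors, $H^{\bk}_\Phi(x,y)$ is a polynomial in $m_0,\ldots,m_p$. If $H^{-\bk}_\Phi$ denotes its value at $-m_0,\ldots,-m_p$, then
$$H^{\bk}_\Phi(x,y)=(-1)^nH^{-\bk}_\Phi\left(1-x,\frac{-xy}{1-x}\right).$$
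\end{corollary}
\begin{proof}
By \textbf{Lemma \ref{simple}} and the identity $Z_{\bk}=\cf{g_{\bk}E}$,
$$H^{\bk}_\Phi(x,y)=\sum_{K\subseteq S}\big(x(y-1)\big)^{n-|K|}\cf{g_{\bk}\,\theta_x(\zeta_S)}(K).$$
Here $g_{\bk}=\prod_a\zeta_{J_a}^{m_a}$, and each $\zeta_{J_a}-1$ is nilpotent. So this expression is polynomial in the $m_a$, and negating them replaces $g_{\bk}$ by $g_{\bk}^{-1}$. On the other hand, \eqref{expand} and \textbf{Lemma \ref{faces}} give
\begin{align*}
H^{\bk}_\Phi(x,y)&=\sum_K\big(1+(y-1)x\big)^{n-|K|}\cf{\theta_{-1}(g_{\bk})^{-1}\theta_{x-1}(\zeta_S)}(K)\\
&=(-1)^n\sum_K(x-1-xy)^{n-|K|}\cf{g_{\bk}^{-1}\theta_{1-x}(\zeta_S)}(K).
\end{align*}
By the first formula, this is the required value of $(-1)^nH^{-\bk}_\Phi$.
\end{proof}

Finally, the hypothesis on $\bk$ cannot simply be dropped. A path of type $A$ can fail to be a leg because it is attached at both ends, or because it is attached at an interior node. Either can destroy the identity.

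\begin{proposition}
Equation \eqref{HF} fails for $A_4$ with $\bk=(1,2,2,1)$, and for $D_4$ with value $1$ on one leaf and $2$ on the other nodes.
\end{proposition}
\begin{proof}
Suppose that \eqref{HF}, equivalently \eqref{expand}, holds, and put $y=0$. A negative simple root is compatible with a positive root exactly when it lies outside its support. So the sum over $A^-$ cancels unless the supports of the roots of $A^+$ cover $S$. Hence the coefficient of $x^{n-1}$ in $H^{\bk}_\Phi(x,0)$ is the number of vertices $\beta^{(i)}$ of full support. This number is $1$ in the first example and $2$ in the second. But the coefficient counts the regions for which $\Top(R)$ is an antichain of three non-simple roots. Below we use the same letter for a simple root and its value at a point.

In $A_4$, with nodes $a,b,c,d$ in order, the only such antichain is $\{a+b,b+c,c+d\}$. The floors $a+b=1$ and $c+d=1$ force $b<1$ and $c<1$ on $R$. So $b+c=2$ is not a floor, and the coefficient is $0$.

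In $D_4$, let $b$ be the branch node and $a$ the leaf with value $1$. There are two such antichains. For $\{a+b+c,a+b+d,b+c+d\}$, the first two floors force $b+c<1$ and $b+d<1$, so $b+c+d=2$ is not a floor. For $\{a+b,b+c,b+d\}$, the floors force $a,b\in(0,1)$ and $c,d\in(1,2)$, and every non-simple root $\beta$ then exceeds $\bk(\beta)$. This determines $R$, so the coefficient is at most $1$.
\end{proof}

We do not claim that admissibility is necessary in general. In particular, our argument says nothing about vectors for which some $S_i$ has a component that contains a multiple edge and is not a component of $S$.

\end{document}
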